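\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title{Existence and uniqueness of the infinite-temperature dynamics of classical Heisenberg spins with square-summable interactions}
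\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the time evolution of infinitely many classical Heisenberg spins, for almost every configuration in the infinite-temperature state, assuming only that the pair couplings are square summable, uniformly in the site. The evolution is unique, it is the limit of the finite-volume evolutions, and its Liouville operator is essentially skew-adjoint on local polynomials. No geometry or randomness is required of the couplings, and in the translation-invariant case the condition is also necessary. In particular, the result covers interactions $|x-y|^{-\alpha}$ on $\Z^d$ for every $\alpha>d/2$. The main tool is a time-doubling inequality, which leads to bounds on all derivatives of the flow that do not depend on the number of spins.
\end{abstract}

\section{Introduction} \label{S:intro}

We show that the equations of motion of the classical Heisenberg model,
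\begin{equation} \label{eq:spin}
  \frac{dS_x}{dt}=h_x(S)\times S_x,\qquad h_x(S)=B_x+\sum_{y\in V}J_{xy}S_y,\qquad x\in V,
\end{equation}
generate a unique measure-preserving flow whenever the external fields $B_x\in\R^3$ are bounded and
\begin{equation} \label{eq:l2-intro}
  \sup_{x\in V}\sum_{y\in V}|J_{xy}|^2<+\infty .
\end{equation}
Here $V$ is any countable set, each spin $S_x$ is a unit vector in $\R^3$, and the couplings $J_{xy}=J_{yx}^{\mathsf T}$ are $3\times3$ matrices. The reference measure $\mu$ is the infinite-temperature state, under which the spins are independent and uniform on the sphere.

The example to keep in mind is $V=\Z^d$ with
\[
  J_{xy}=\frac{J_0}{|x-y|^{\alpha}},\qquad \frac d2<\alpha\le d,
\]
where $J_0$ is a fixed symmetric matrix.

When the couplings are absolutely summable, uniformly in $x$, the right-hand side of \eqref{eq:spin} is Lipschitz continuous in the supremum norm, and Picard iteration applies. Vuillermot \cite{v-1980} proved existence and uniqueness from every initial configuration, together with essential self-adjointness of the Liouville operator, for the class that he calls stable interactions. See \cite{lll-1977} for the earlier theory of anharmonic crystals. Without absolute summability, no theorem can cover all configurations, because there are configurations on which the field $h_x$ diverges. M\'etivier, Bachelard, and Kastner \cite{mbk-2014} proved propagation bounds for classical lattice models with $\alpha\le d$ after dividing the couplings by a factor that diverges with the volume. That normalization restores absolute summability.

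On a typical configuration the terms of $h_x$ have random signs, and the series converges as soon as the couplings are square summable. This suggests that \eqref{eq:l2-intro} is the natural condition for the existence of the dynamics. The same condition governs the existence of the free energy of long-range spin glasses \cite{ks-1979,eh-1983}, where the cancellation comes from the couplings.

Most recent work on this threshold concerns quantum spins at infinite temperature. Zhou, Xu, Chen, Guo, and Swingle \cite{zxcgs-2020} predicted a transition at $\alpha=d/2$ on the basis of a stochastic model. Kuwahara and Saito \cite{ks-2021} and Chen and Lucas \cite{cl-2021} proved propagation bounds for $\alpha>d$. Shou, Le, Upadhyaya, Mooney, and Gorshkov \cite{slumg-2026} went below the summability threshold. They show that the time needed to influence a spin at distance $r$ diverges with $r$ when $\alpha>3d/4$. For $d/2<\alpha\le 3d/4$ they show that this time is bounded below by a constant, and they leave open whether it diverges. For $N$ spins with couplings of size $N^{-1/2}$, the bound of Yin and Lucas \cite{yl-2020} is likewise confined to times of order one.

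The theory of flows of weakly differentiable vector fields in infinite dimensions \cite{c-1983,af-2009,at-2014} does not cover \eqref{eq:spin} either. It requires control of the symmetric part of the derivative of the vector field. For power-law couplings with $\alpha<d$, that symmetric part can be an unbounded quadratic form at almost every configuration (Example \ref{ex:power}).

In this paper we settle the problem for classical spins under \eqref{eq:l2-intro} alone and for all times. We prove that the finite-volume flows converge, that the limit is the only solution whose law stays dominated by $\mu$, and that all derivatives of the flow are bounded in $L^p(\mu)$ uniformly in the volume. One consequence is a propagation time that diverges with the distance for every $\alpha>d/2$, which answers the classical counterpart of the question left open in \cite{slumg-2026}. The proof uses the fact that a Poisson bracket is a first-order differential expression, and we make no claim about quantum spins.

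The argument compares two estimates for a finite system. We define a number $\Lambda(Q,T)$ such that, up to time $T$, the $n$th derivatives of the flow have size at most $\Lambda(Q,T)^n$ in $L^{2Q/n}(\mu)$ for $n\le Q$. The first estimate is obtained by expressing a Poisson bracket between times $0$ and $2T$ in terms of the spins at time $T$. It reads
\begin{equation} \label{eq:double-intro}
  \Lambda(Q,2T)\le CQ^4\Lambda(3Q,T)^3 .
\end{equation}
The second estimate comes from the Taylor series in time. Our bound on its $k$th term is $(CT\sqrt k)^k$, which is not summable, but which becomes exponentially small when $k$ is of order $T^{-2}$. We deduce that, for small $T$,
\begin{equation} \label{eq:short-intro}
  \Lambda(Q,T)\le CT^{-2}\left(1+e^{-c/(QT^2)}\Lambda(2Q,T)\right).
\end{equation}
Both right-hand sides involve more derivatives than the left-hand sides. However, halving the time multiplies $T^{-2}$ by four, while by \eqref{eq:double-intro} it multiplies $Q$ by only three. When the two inequalities are iterated, the exponential factor in \eqref{eq:short-intro} therefore becomes small enough to absorb any constant that depends on the volume.

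Section \ref{S:assum} contains the assumption and the statements of the results, and Section \ref{S:examples} discusses examples. Section \ref{S:harmonics} collects estimates for the Liouville operator and the two known inequalities that we use. The quantity $\Lambda$ is defined in Section \ref{S:weight}, where we prove \eqref{eq:double-intro}. We prove \eqref{eq:short-intro} in Section \ref{S:short} and combine the two in Section \ref{S:uniform}. Sections \ref{S:exist} and \ref{S:uniq} treat existence and uniqueness in infinite volume. An inequality for sums of centered functions is proved in the appendix.

\section{Assumptions and main results} \label{S:assum}

Let $V$ be a finite or countable set, let $\Omega=(\Sph)^V$, and let $\mu$ be the product of the uniform probability measures on $\Sph$. Functions are real valued, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$. We label the components of the spins by $i=(x,a)\in I:=V\times\{1,2,3\}$ and write $S_i=S_x^a$.

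\begin{assumption} \label{assum:J}
The real matrix $(J_{ij})_{i,j\in I}$ is symmetric, and together with the real vector $(B_i)_{i\in I}$ it satisfies
\begin{equation} \label{eq:assum}
  \|(J,B)\|:=\sup_{i\in I}\Big(\sum_{j\in I}J_{ij}^2\Big)^{1/2}+\sup_{i\in I}|B_i|\le 1 .
\end{equation}
\end{assumption}

Any finite value of $\|(J,B)\|$ can be reduced to this case by rescaling time. The series $h_i=B_i+\sum_jJ_{ij}S_j$ converges in $L^2(\mu)$, and we fix a Borel version of its sum.

\begin{remark} \label{rem:necessary}
Square summability cannot be weakened. Suppose that $\sum_y|J_{xy}|^2=+\infty$ for some $x$, where $|\cdot|$ is the Hilbert--Schmidt norm. Given $S_x=v$, the vectors $(J_{xy}S_y)\times v$, $y\ne x$, are independent and symmetric. They are bounded by $|P_vJ_{xy}|$ and have second moments $\frac13|P_vJ_{xy}|^2$, where $P_v$ is the projection onto $v^\perp$. Since $P_v+P_w$ is positive definite for $w\neq\pm v$, these moments are summable for at most two values of $v$. By the three-series theorem, the right-hand side of \eqref{eq:spin} diverges almost everywhere. Thus, for translation-invariant models on $\Z^d$, finiteness of $\|(J,B)\|$ is necessary for the equation to have a meaning. The theorems below show that it is sufficient for well-posedness.
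\end{remark}

The generators of rotations and the Poisson bracket are
\begin{equation} \label{eq:bracket}
  L_x=S_x\times\nabla_x,\qquad \{f,g\}=\sum_{x\in V}S_x\cdot(L_xf\times L_xg).
\end{equation}
We write $L_i=L_x^a$, so that $L_if=\{f,S_i\}$. Let $\Pol$ be the space of polynomials in finitely many spins. The Liouville operator is
\begin{equation}
  \Li f=\sum_{i\in I}h_iL_if,\qquad f\in\Pol .
\end{equation}
For finite $W\subset V$, let $\Li^W$ and $\Phi^W_t$ be the Liouville operator and the flow obtained by setting to zero every entry of $J$ and $B$ that involves a site outside of $W$. This is a Hamiltonian flow, so it preserves $\mu$ and the Poisson bracket.

\begin{definition} \label{def:regular}
A \emph{regular solution} is an $\Omega$-valued stochastic process $(\sigma(t))_{t\in\R}$, on any probability space, with continuous coordinates and the following two properties.
\begin{enumerate}
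\item For every $T>0$ there is a constant $K_T$ such that the law of $\sigma(t)$ is at most $K_T\mu$ for $|t|\le T$.
\item Almost surely, for all $x\in V$ and $t\in\R$,
\[
  \sigma_x(t)=\sigma_x(0)+\int_0^th_x(\sigma(s))\times\sigma_x(s)\,ds .
\]
\end{enumerate}
\end{definition}

By the first property and Fubini's theorem, the integral exists and does not depend on the version of $h_x$. A regular solution is not assumed to be a function of its initial value.

\begin{theorem} \label{thm:exist}
Under Assumption \ref{assum:J}, the operator $\Li$ with domain $\Pol$ is essentially skew-adjoint in $L^2(\mu)$. There are $\mu$-preserving maps $\Phi_t:\Omega\to\Omega$ such that
\[
  e^{t\overline{\Li}}f=f\circ\Phi_t\quad\text{for all } f\in L^2(\mu),\ t\in\R,
\]
and such that $(\Phi_t)_{t\in\R}$ is a regular solution on the probability space $(\Omega,\mu)$. For any finite sets $W_n\uparrow V$, any $i\in I$, and any $T>0$,
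\begin{equation} \label{eq:limit}
  \lim_{n\to\infty}\int_\Omega\sup_{|t|\le T}\big|S_i\circ\Phi^{W_n}_t-S_i\circ\Phi_t\big|^2d\mu=0 .
\end{equation}
\end{theorem}

In particular, $\Phi_{t+s}=\Phi_t\circ\Phi_s$ almost everywhere for all $s,t\in\R$. Theorem \ref{thm:exist} is proved in Section \ref{S:exist}.

\begin{theorem} \label{thm:uniq}
Under Assumption \ref{assum:J}, every regular solution almost surely satisfies $\sigma(t)=\Phi_t(\sigma(0))$ for all $t\in\R$.
\end{theorem}

Theorem \ref{thm:uniq} is proved in Section \ref{S:uniq}. Both theorems rest on the following estimate for finite systems. There $\Phi_t$ is the usual smooth flow, and we write $S_i(t)=S_i\circ\Phi_t$.

\begin{theorem} \label{thm:bound}
For every integer $n\ge1$ and every $p\in[2,\infty)$ there is a constant $C_{n,p}$ such that the following holds. If $V$ is finite and Assumption \ref{assum:J} is satisfied, then for all $i\in I$ and $t\in\R$,
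\begin{equation} \label{eq:bound}
  \sum_{j_1,\dots,j_n\in I}\big\|L_{j_1}\cdots L_{j_n}S_i(t)\big\|_p^2\le\exp\big(C_{n,p}(1+|t|)^8\big).
\end{equation}
\end{theorem}

The constant does not depend on $V$, $J$, or $B$. We have not tried to optimize the exponent $8$. The theorem and the following corollary are proved in Section \ref{S:uniform}.

\begin{corollary} \label{cor:cone}
Let $V$ be finite and let Assumption \ref{assum:J} hold.
\begin{enumerate}
\item If $(J',B')$ also satisfies Assumption \ref{assum:J} and $S_i'(t)$ is the corresponding solution, then, with an absolute constant $C$,
\begin{equation} \label{eq:stable}
  \|S_i(t)-S_i'(t)\|_2\le e^{C(1+|t|)^8}\|(J-J',B-B')\| .
\end{equation}
\item If $V\subset\Z^d$ and $|J_{xy}|\le(1+|x-y|)^{-\alpha}$ for some $\alpha>d/2$, then for $x\ne y$,
\begin{equation} \label{eq:cone}
  \big\|\{S_x^a(t),S_y^b\}\big\|_2\le e^{C(1+|t|)^8}|x-y|^{-\frac{2\alpha-d}{4d+8}},
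\end{equation}
where $C$ depends only on $\alpha$ and $d$.
\end{enumerate}
\end{corollary}

\section{Examples} \label{S:examples}

We describe three classes of couplings that satisfy Assumption \ref{assum:J}. The first one also shows why a Gr\"onwall argument for the linearized equation does not give Theorem \ref{thm:bound}.

\begin{example} \label{ex:power}
Let $V=\Z^d$ and $d/2<\alpha<d$. Set $J_{(x,3),(y,3)}=c|x-y|^{-\alpha}$ for $x\ne y$, let the other couplings vanish, and let $B$ be a small constant transverse field. Assumption \ref{assum:J} holds for small $c>0$. The linearized equation is
\[
  \frac{d\xi_x}{dt}=h_x\times\xi_x+c\sum_{y\ne x}\frac{\xi_y^3}{|x-y|^{\alpha}}\,e_3\times S_x .
\]
Take the tangent vectors $\xi_x=e_3\times S_x+e_3-S_x^3S_x$ for $x$ in the cube $K_m=\{1,\dots,m\}^d$, and take $\xi_x=0$ elsewhere. With $w_x=1-(S_x^3)^2$,
\[
  \sum_x|\xi_x|^2=2\sum_{x\in K_m}w_x\le2m^d,\qquad
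  \sum_x\xi_x\cdot\frac{d\xi_x}{dt}=c\sum_{\substack{x,y\in K_m\\x\ne y}}\frac{w_xw_y}{|x-y|^\alpha}.
\]
By the law of large numbers, the second sum is at least of order $m^{2d-\alpha}$ almost surely. Hence the instantaneous expansion rate in $\ell^2$ is unbounded at almost every configuration. Nevertheless the flow exists, and by \eqref{eq:cone} the bracket of two spins at distance $r$ stays small up to times of order $(\log r)^{1/8}$.
\end{example}

\begin{example}
On $\Z^3$, the dipolar couplings
\[
  J_{xy}=c\,\frac{|x-y|^2\,\mathrm{Id}-3(x-y)(x-y)^{\mathsf T}}{|x-y|^5}
\]
satisfy Assumption \ref{assum:J} for small $c$. By \eqref{eq:limit}, the infinite-temperature time correlations converge to limits that do not depend on the shape of the sample. The same holds on $\Z^d$ for the spin glass $J_{xy}=\pm c|x-y|^{-\alpha}\mathrm{Id}$ with $\alpha>d/2$, for every symmetric choice of the signs.
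\end{example}

\begin{example}
Let $V$ have $N$ elements, let $B=0$, and let $J$ be any symmetric matrix with $|J_{ij}|\le(3N)^{-1/2}$. Its operator norm may be of order $\sqrt N$. Theorem \ref{thm:bound} gives
\[
  \frac1N\sum_{j\in I}\|\{S_i(t),S_j\}\|_2^2\le\frac{1}{N}\exp\big(C(1+|t|)^8\big).
\]
The left-hand side is the classical version of an averaged out-of-time-order correlator. It needs a time at least of order $(\log N)^{1/8}$ to reach order one.
\end{example}

\section{Spherical harmonics and the Liouville operator} \label{S:harmonics}

From here through Section \ref{S:uniform}, the set $V$ is finite and Assumption \ref{assum:J} holds. Unless we say otherwise, $C,C_1,C_2,\dots$ are absolute constants that are at least one. We write $U_tf=f\circ\Phi_t$. This operator is an isometry of every $L^p(\mu)$.

The Laplacian of $\Omega$ is $\Delta=\sum_iL_i^2$. Each $L_i$ is skew-symmetric and commutes with $\Delta$. For $\nu\in\{0,1,2,\dots\}^V$, let $\Har_\nu$ be the tensor product over $x\in V$ of the spaces of spherical harmonics of degree $\nu_x$. These spaces form an orthogonal decomposition of $L^2(\mu)$. We call $|\nu|=\sum_x\nu_x$ the \emph{degree}, and we let $\N$ be the operator that equals $|\nu|$ on $\Har_\nu$. Its spectral projections are denoted by $\Pi_r$, $\Pi_{\le r}$, and $\Pi_{\ge r}$. On $\Har_\nu$ the operator $-\Delta$ equals $\sum_x\nu_x(\nu_x+1)$, so
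\begin{equation} \label{eq:N-Delta}
  \N\le-\Delta\le\N(\N+1).
\end{equation}

The next lemma bounds the rate at which the degree changes. It is a classical version of the operator-size estimates in the quantum walk method of \cite{tcegdhggl-2020,yl-2020}.

\begin{lemma} \label{lem:liouville}
For any symmetric $J$, any $B$, and any smooth $f$,
\begin{equation} \label{eq:liouville}
  \|\Li f\|_2\le C_1\|(J,B)\|\,\|\N^{3/2}f\|_2 .
\end{equation}
Under Assumption \ref{assum:J}, for all integers $1\le m\le r$ and all $t\in\R$,
\begin{equation} \label{eq:taylor}
  \|\Pi_{\ge r}U_t\Pi_{\le m}\|_{L^2\to L^2}\le e^r\big(C_1|t|\sqrt r\big)^{r-m}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $L_x^a$ preserves $\Har_\nu$ and has norm $\nu_x$ there. For $j=(y,b)$, multiplication by $S_j$ is a sum $S_j^++S_j^-$ of two contractions that raise and lower $\nu_y$ by one. Thus $\Li=\Li_++\Li_0+\Li_-$, where
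\[
  \Li_\pm=\sum_jS_j^\pm K_j,\qquad K_j=\sum_iJ_{ij}L_i,\qquad \Li_0=\sum_iB_iL_i .
\]
By homogeneity we may assume that $\|(J,B)\|\le1$. Let $f=\sum_{|\nu|=r}f_\nu$ with $f_\nu\in\Har_\nu$. Then $\|\Li_0f\|_2\le3r\|f\|_2$. By Minkowski's inequality,
\[
  \Big(\sum_j\|K_jf_\nu\|_2^2\Big)^{1/2}\le\sum_i\Big(\sum_jJ_{ij}^2\Big)^{1/2}\|L_if_\nu\|_2\le3r\|f_\nu\|_2 .
\]
Because $K_j$ preserves each $\Har_\nu$, it follows that $\sum_j\|K_jf\|_2^2\le9r^2\|f\|_2^2$. If $|\nu'|=r+1$, then $S^+_{(y,b)}K_{(y,b)}f$ has a component in $\Har_{\nu'}$ only when $\nu'_y\ge1$. This leaves at most $3(r+1)$ indices $(y,b)$. The Cauchy--Schwarz inequality in each $\Har_{\nu'}$ gives
\[
  \|\Li_+f\|_2^2\le3(r+1)\sum_j\|S_j^+K_jf\|_2^2\le27r^2(r+1)\|f\|_2^2 .
\]
Since $\Li$ is skew-symmetric, $\Pi_r\Li_-\Pi_{r+1}$ is the negative of the adjoint of $\Pi_{r+1}\Li_+\Pi_r$, and so it has the same norm. Each of $\Li_+$, $\Li_0$, and $\Li_-$ sends different degrees to orthogonal subspaces, and \eqref{eq:liouville} follows.

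Now let $f$ have degree at most $m$. For $k<r-m$, the function $\Li^kf$ has degree less than $r$. Taylor's formula with integral remainder and \eqref{eq:liouville} give
\[
  \|\Pi_{\ge r}U_tf\|_2\le\frac{|t|^{r-m}}{(r-m)!}\|\Li^{r-m}f\|_2\le\frac{(C_1|t|r^{3/2})^{r-m}}{(r-m)!}\|f\|_2 .
\]
This implies \eqref{eq:taylor}, because $r^{r-m}/(r-m)!\le e^r$.
\end{proof}

We use two known inequalities whose constants do not depend on the dimension. Beckner \cite{b-1992} proved that the operator that multiplies spherical harmonics of degree $k$ by $(q-1)^{-k/2}$ is a contraction from $L^2(\Sph)$ to $L^q(\Sph)$ for $q\ge2$. Such contractions tensorize by Minkowski's inequality, so
\begin{equation} \label{eq:hyper}
  \|\Pi_rf\|_q\le(q-1)^{r/2}\|\Pi_rf\|_2,\qquad 2\le q<\infty .
\end{equation}
The second inequality is Bakry's bound \cite{b-1987} for the Riesz transform on a complete manifold with nonnegative Ricci curvature, with the constant obtained by Carbonaro and Dragi\v{c}evi\'c \cite{cd-2013}. On $\Omega$, where $|\nabla f|^2=\sum_i|L_if|^2$, it states that for smooth $f$,
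\begin{equation} \label{eq:riesz}
  \big\||\nabla f|\big\|_q\le12\Big(\max\Big\{q,\frac q{q-1}\Big\}-1\Big)\big\|(-\Delta)^{1/2}f\big\|_q,\qquad 1<q<\infty .
\end{equation}

We need \eqref{eq:riesz} only through the following consequence, which is an analogue of Meyer's inequality \cite{m-1984} for the Skorokhod integral. Let $E_x$ denote integration over the spin $S_x$.

\begin{lemma} \label{lem:div}
Let $(b_x)_{x\in V}$ be smooth functions on $\Omega$ with $E_xb_x=0$. For $2\le p<\infty$,
\begin{equation} \label{eq:div}
  \Big\|\sum_{x\in V}b_x\Big\|_p\le Cp^2\Big(\sum_{x\in V}\sum_{j\in I}\|L_jb_x\|_p^2\Big)^{1/2}.
\end{equation}
\end{lemma}

The proof is in Appendix \ref{A:div}.

\section{Families of derivatives and weighted norms} \label{S:weight}

A \emph{family} is a finite collection $u=(u_\beta)$ of smooth functions on $\Omega$. Operators act on a family entry by entry. Define
\begin{equation} \label{eq:family-norm}
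  |u|_p=\Big(\sum_\beta\|u_\beta\|_p^2\Big)^{1/2}.
\end{equation}
The sum is placed outside of the $L^p$ norm on purpose. It lets us apply H\"older's inequality at one site at a time in Lemma \ref{lem:bracket}.

Differentiation produces the families
\[
  Du=(L_ju_\beta)_{j,\beta},\qquad D_tu=(\{u_\beta,S_j(t)\})_{j,\beta},
\]
each of which has one more index $j\in I$. We have $D_0=D$, and $D_t$ is the derivative with respect to the spins at time $t$. Since the flow preserves the bracket,
\begin{equation} \label{eq:shift}
  U_sD_t=D_{t+s}U_s .
\end{equation}
Since each $L_j$ is skew-symmetric and commutes with $\Delta$ and with $\Pi_r$,
\begin{equation} \label{eq:D-Delta}
  |D^ku|_2=|(-\Delta)^{k/2}u|_2,\qquad |\Pi_rDu|_2\le(r+1)|\Pi_ru|_2 .
\end{equation}
The second relation uses \eqref{eq:N-Delta}. The first relation and the Cauchy--Schwarz inequality give
\begin{equation} \label{eq:interp}
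  |\Pi_{\ge r}D^ku|_2^2\le|\Pi_{\ge r}u|_2\,|D^{2k}u|_2 .
\end{equation}

\begin{definition} \label{def:Lambda}
For an integer $Q\ge1$ and $T>0$, let $\Lambda(Q,T)$ be the smallest number $\Lambda\ge1$ such that
\begin{equation} \label{eq:Lambda}
  |D^nS_i(t)|_{2Q/n}\le\Lambda^n\quad\text{and}\quad|D^{n-1}D_tS_i|_{2Q/n}\le\Lambda^n
\end{equation}
for all $i\in I$, $|t|\le T$, and $1\le n\le Q$.
\end{definition}

The families $DS_i(t)=(L_jS_i(t))_j$ and $D_tS_i=(-L_iS_j(t))_j$ are, up to sign, a row and a column of the Jacobian matrix of the flow. The number $\Lambda(Q,T)$ is nondecreasing in both arguments. We first record a crude bound on it.

\begin{lemma} \label{lem:crude}
For every $T>0$ there is a constant $K$, depending on $T$, $V$, $J$, and $B$, such that $\Lambda(Q,T)\le KQ$ for all $Q\ge1$.
\end{lemma}

\begin{proof}
The vector field in \eqref{eq:spin} is a polynomial on $\mathbb{C}^I$, and solutions that start on the compact set $\Omega$ are global. Hence there is $\delta>0$ such that the functions $S_j(t)$, $|t|\le T$, are holomorphic and uniformly bounded on the $\delta$-neighborhood of $\Omega$ in $\mathbb{C}^I$. Each of the two families in \eqref{eq:Lambda} has $|I|^n$ entries, all of the form $\pm L_{j_1}\cdots L_{j_n}S_j(t)$. The vector fields $L_j$ have linear coefficients. We apply Cauchy's estimate $n$ times and shrink the neighborhood by $\delta/(2n)$ each time. This bounds every entry on $\Omega$ by $(K'n)^n$, with $K'$ independent of $n$. Since $n\le Q$, the lemma follows.
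\end{proof}

Next we use $\Lambda$ itself as a weight. Fix an integer $M\ge3$ and $T>0$, and set $\rho=\Lambda(M,T)$. For $0\le n\le M$, define
\begin{equation} \label{eq:weighted}
  [u]_n=\sum_{k=0}^{M-n}\frac{|D^ku|_{2M/(n+k)}}{k!\,\rho^k},
\end{equation}
with the convention $2M/0=\infty$. The index $n$ records how much integrability and differentiability has already been spent. Directly from the definitions,
\begin{equation} \label{eq:weighted-basic}
  [S_i(s)]_0\le e\quad\text{for }|s|\le T,\qquad [Du]_{n+1}\le M\rho\,[u]_n\quad\text{for }n<M .
\end{equation}
Thus a derivative at time zero raises the index by one. The next lemma shows that a derivative at any other time raises it by three.

\begin{lemma} \label{lem:bracket}
If $|t|\le T$ and $0\le n\le M-3$, then every family $u$ satisfies
\begin{equation} \label{eq:bracket-bound}
  [D_tu]_{n+3}\le CM^4\rho^3\,[u]_n .
\end{equation}
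\end{lemma}

\begin{proof}
By \eqref{eq:bracket}, $\{u_\beta,S_j(t)\}=\sum_xb_{x,\beta,j}$, where
\[
  b_{x,\beta,j}=S_x\cdot\big(L_xu_\beta\times L_xS_j(t)\big).
\]
As a function of $S_x$, this is a Poisson bracket on one sphere, so $E_xb_{x,\beta,j}=0$ by Stokes' theorem. Every $L_i$ commutes with $E_x$. Therefore $E_x$ also annihilates all derivatives $L_{i_1}\cdots L_{i_k}b_{x,\beta,j}$. Let $b$ be the family indexed by $(x,\beta,j)$. We apply Lemma \ref{lem:div} for each $(i_1,\dots,i_k,\beta,j)$ and sum the squares to obtain
\[
  |D^kD_tu|_p\le Cp^2|D^{k+1}b|_p,\qquad 2\le p<\infty .
\]
For $0\le k\le M-n-3$, the exponent $p=2M/(n+3+k)$ lies in $[2,2M]$. Together with \eqref{eq:weighted-basic}, this gives
\begin{equation} \label{eq:step1}
  [D_tu]_{n+3}\le CM^2[Db]_{n+3}\le CM^3\rho\,[b]_{n+2}.
\end{equation}

It remains to estimate $[b]_{n+2}$. For fixed $x$, the family $(b_{x,\beta,j})_{\beta,j}$ is a signed sum of six tensor products
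\[
  S_x^{a_1}\otimes L_x^{a_2}u\otimes D_tS_x^{a_3},
\]
one for each permutation $(a_1,a_2,a_3)$ of $(1,2,3)$. Let $k\le M-n-2$. By the Leibniz rule, $D^k$ of such a product is a sum over the ways of distributing $k$ derivatives among three factors. For each $k_1+k_2+k_3=k$ there are $k!/(k_1!k_2!k_3!)$ terms that equal
\[
  D^{k_1}S_x^{a_1}\otimes D^{k_2}L_x^{a_2}u\otimes D^{k_3}D_tS_x^{a_3}
\]
up to a permutation of the indices. We use H\"older's inequality entry by entry, with
\[
  \frac{n+2+k}{2M}=\frac{k_1}{2M}+\frac{n+1+k_2}{2M}+\frac{1+k_3}{2M}.
\]
The first factor has norm at most $\rho^{k_1}$. This follows from $|S_x^{a_1}|\le1$ if $k_1=0$, and from the first bound in \eqref{eq:Lambda} at time zero otherwise. The third factor has norm at most $\rho^{k_3+1}$ by the second bound in \eqref{eq:Lambda}. Neither bound depends on $x$. Also $\sum_x|D^{k_2}L_x^{a_2}u|_p^2\le|D^{k_2+1}u|_p^2$ for every $p$. Taking the $\ell^2$ norm over $x$, we find
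\[
  \frac{|D^kb|_{2M/(n+2+k)}}{k!\,\rho^k}\le6\rho\sum_{k_1+k_2+k_3=k}\frac1{k_1!\,k_3!}\cdot\frac{|D^{k_2}Du|_{2M/(n+1+k_2)}}{k_2!\,\rho^{k_2}} .
\]
Summing over $k$ gives
\[
  [b]_{n+2}\le6e^2\rho\,[Du]_{n+1}\le6e^2M\rho^2[u]_n .
\]
Inserting this into \eqref{eq:step1} proves the lemma.
\end{proof}

\begin{proposition} \label{prop:double}
For every integer $Q\ge1$ and every $T>0$,
\begin{equation} \label{eq:double}
  \Lambda(Q,2T)\le C_2Q^4\Lambda(3Q,T)^3 .
\end{equation}
\end{proposition}

\begin{proof}
Take $M=3Q$. Let $1\le n\le Q$ and $|s|,|t_1|,\dots,|t_n|\le T$. By \eqref{eq:weighted-basic} and $n$ applications of Lemma \ref{lem:bracket},
\begin{equation} \label{eq:nested}
  |D_{t_n}\cdots D_{t_1}S_i(s)|_{2Q/n}\le[D_{t_n}\cdots D_{t_1}S_i(s)]_{3n}\le e\,(CM^4\rho^3)^n .
\end{equation}
Now let $|t|\le2T$. By \eqref{eq:shift},
\begin{align*}
  U_{-t/2}D^nS_i(t)&=D_{-t/2}^nS_i(t/2),\\
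  U_{-t/2}D^{n-1}D_tS_i&=D_{-t/2}^{n-1}D_{t/2}S_i(-t/2).
\end{align*}
Both right-hand sides are covered by \eqref{eq:nested}, and $U_{-t/2}$ preserves the norms \eqref{eq:family-norm}.
\end{proof}

\section{Short times} \label{S:short}

Set $\theta=e^{-9}$ and $c_0=\theta/C_1$. Throughout this section we fix integers $Q,R\ge1$ and write
\[
  T=c_0R^{-1/2},\qquad \lambda=\Lambda(2Q,T),\qquad \theta_r=\theta\sqrt{r/R}.
\]
For $|t|\le T$, the estimate \eqref{eq:taylor} becomes
\begin{equation} \label{eq:taylor2}
  \|\Pi_{\ge r}U_t\Pi_{\le m}\|_{L^2\to L^2}\le e^r\theta_r^{r-m},\qquad 1\le m\le r .
\end{equation}
We first show that the rows and columns of the Jacobian matrix are concentrated on low degrees. The unknown quantity $\lambda$ enters only with an exponentially small coefficient.

\begin{lemma} \label{lem:degree}
Let $|t|\le T$, and let $Y$ be either $DS_i(t)$ or $D_tS_i$. Then $\Pi_0Y=0$, and for $1\le r\le R$,
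\begin{equation} \label{eq:degree}
  |\Pi_{\ge r}Y|_2\le2e^{3r}\theta_r^{r-1}+Ce^{-4R}\lambda .
\end{equation}
In particular, $|\Pi_{\ge R}Y|_2\le Ce^{-4R}\lambda$.
\end{lemma}

\begin{proof}
Poisson brackets have mean zero, so $\Pi_0Y=0$. Let $Z=DS_i(s)$ with $|s|\le T$. Since $S_i$ has degree one, \eqref{eq:D-Delta} and \eqref{eq:taylor2} give
\begin{equation} \label{eq:Z-m}
  |\Pi_mZ|_2\le(m+1)e^m\theta_m^{m-1}\le e^{2m}\theta_m^{m-1},\qquad m\ge1 .
\end{equation}
For $m<R$, replacing $m$ by $m+1$ multiplies the right-hand side by
\[
  e^2\theta_{m+1}(1+1/m)^{(m-1)/2}\le e^{5/2}\theta\le\tfrac12 .
\]
For the remaining degrees we use \eqref{eq:interp}, \eqref{eq:taylor2}, and the definition of $\lambda$:
\[
  |\Pi_{\ge R}Z|_2^2\le\|\Pi_{\ge R}S_i(s)\|_2\,|D^2S_i(s)|_2\le e^R\theta^{R-1}\lambda^2=\theta^{-1}e^{-8R}\lambda^2 .
\]
Consequently, for $1\le r\le R$,
\begin{equation} \label{eq:Z-tail}
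  |\Pi_{\ge r}Z|_2\le2e^{2r}\theta_r^{r-1}+Ce^{-4R}\lambda .
\end{equation}
With $s=t$, this proves \eqref{eq:degree} for $Y=DS_i(t)$.

For $Y=D_tS_i$, take $s=-t$. Then $Y=U_tZ$ by \eqref{eq:shift}. Using \eqref{eq:taylor2}, \eqref{eq:Z-m}, and $\theta_m\le\theta_r$,
\[
  |\Pi_{\ge r}Y|_2\le\sum_{m=1}^{r-1}e^r\theta_r^{r-m}|\Pi_mZ|_2+|\Pi_{\ge r}Z|_2\le e^{3r}\theta_r^{r-1}+|\Pi_{\ge r}Z|_2 .
\]
Now \eqref{eq:degree} follows from \eqref{eq:Z-tail}. The last assertion holds because $e^3\theta\le e^{-4}$ and $\lambda\ge1$.
\end{proof}

\begin{proposition} \label{prop:short}
For all integers $Q,R\ge1$ and $T=c_0R^{-1/2}$,
\begin{equation} \label{eq:short}
  \Lambda(Q,T)\le C_3R\Big(1+e^{-R/(4Q)}\Lambda(2Q,T)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $1\le n\le Q$ and $p=2Q/n$. We must bound $|F|_p$ for $F=D^{n-1}Y$, where $Y$ is as in Lemma \ref{lem:degree}. We have $\Pi_0F=0$. For $1\le r<R$, \eqref{eq:D-Delta} and \eqref{eq:degree} give
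\begin{equation} \label{eq:F-r}
  |\Pi_rF|_2\le R^{n-1}\big(2e^{3r}\theta_r^{r-1}+Ce^{-4R}\lambda\big).
\end{equation}
Since $2n-1\le2Q$, we have $|D^{2n-2}Y|_2\le\lambda^{2n-1}$. Hence, by \eqref{eq:interp},
\begin{equation} \label{eq:F-tail}
  |\Pi_{\ge R}F|_2\le\big(Ce^{-4R}\lambda\cdot\lambda^{2n-1}\big)^{1/2}\le Ce^{-2R}\lambda^n .
\end{equation}

To pass from $L^2$ to $L^p$, we remove a small exceptional set for each entry $f$ of $F$. Let $\kappa_r=e^r(2R/r)^{r/2}$. By \eqref{eq:hyper} with $q=2R/r$ and Markov's inequality,
\[
  \mu\big(|\Pi_rf|>\kappa_r\|\Pi_rf\|_2\big)\le e^{-2R},\qquad 1\le r<R .
\]
By Chebyshev's inequality, $\mu(|\Pi_{\ge R}f|>e^R\|\Pi_{\ge R}f\|_2)\le e^{-2R}$. The union of these $R$ events has measure at most $Re^{-2R}\le e^{-R}$. Outside of this union we have a pointwise bound on $f$, and on it we use H\"older's inequality. This yields
\[
  \|f\|_p\le\sum_{r=1}^{R-1}\kappa_r\|\Pi_rf\|_2+e^R\|\Pi_{\ge R}f\|_2+e^{-R/(2p)}\|f\|_{2p}.
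\]
We take the $\ell^2$ norm over the entries. Since $2p=4Q/n$, we have $|F|_{2p}\le\lambda^n$, and therefore
\begin{equation} \label{eq:F-p}
  |F|_p\le\sum_{r=1}^{R-1}\kappa_r|\Pi_rF|_2+e^R|\Pi_{\ge R}F|_2+e^{-nR/(4Q)}\lambda^n .
\end{equation}
The growth of $\kappa_r$ is compensated by the factor $\sqrt{r/R}$ in $\theta_r$. Indeed,
\[
  \sum_{r=1}^{R-1}\kappa_re^{3r}\theta_r^{r-1}=\sum_{r=1}^{R-1}\sqrt{R/r}\,\big(\sqrt2e^4\big)^r\theta^{r-1}\le C\sqrt R .
\]
Also $\kappa_r\le e^{2R}$, because $\log(2R/r)\le2R/r$. Inserting \eqref{eq:F-r} and \eqref{eq:F-tail} into \eqref{eq:F-p}, and using $\lambda\le\lambda^n$ and $n\le Q$, we obtain
\[
  |F|_p\le CR^n\big(1+e^{-R}\lambda^n\big)+e^{-nR/(4Q)}\lambda^n\le CR^n\Big(1+\big(e^{-R/(4Q)}\lambda\big)^n\Big).
\]
Taking $n$th roots proves \eqref{eq:short}.
\end{proof}

\section{Bounds that are uniform in the volume -- Proof of Theorem \ref{thm:bound}} \label{S:uniform}

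Write $\Gamma(Q,R)=\Lambda(Q,c_0R^{-1/2})$. Three applications of Proposition \ref{prop:double} give
\[
  \Gamma(2Q,R)\le CQ^{52}\,\Gamma(54Q,64R)^{27}.
\]
Combining this with Proposition \ref{prop:short}, we arrive at the recursion
\begin{equation} \label{eq:recursion}
  \Gamma(Q,R)\le C_4R\Big(1+Q^{52}e^{-R/(4Q)}\,\Gamma(54Q,64R)^{27}\Big).
\end{equation}
It is useful because $54<64$. Call a pair $(Q,R)$ of positive integers \emph{admissible} if
\begin{equation} \label{eq:admissible}
  R\ge(128C_4)^{27}\qquad\text{and}\qquad Q\le\frac R{320\log R}.
\end{equation}

\begin{lemma} \label{lem:close}
If $(Q,R)$ is admissible, then $\Gamma(Q,R)\le2C_4R$.
\end{lemma}

\begin{proof}
Let $Q_k=54^kQ$, $R_k=64^kR$, and $\Gamma_k=\Gamma(Q_k,R_k)$. The first condition in \eqref{eq:admissible} implies that $54\log(64R)\le64\log R$. By induction, every pair $(Q_k,R_k)$ is admissible. Define
\[
  \varepsilon_k=Q_k^{52}e^{-R_k/(4Q_k)}\,\Gamma_{k+1}^{27}.
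\]
By \eqref{eq:recursion}, $\varepsilon_k\le1$ implies $\Gamma_k\le2C_4R_k$.

Lemma \ref{lem:crude} with $T=c_0$ gives $\Gamma_{k+1}\le KQ_{k+1}$, where $K$ depends on the finite system but not on $k$. The ratio $R_k/Q_k$ grows geometrically in $k$, while $\log Q_k$ grows linearly. Hence $\varepsilon_k\le1$ for all sufficiently large $k$.

Suppose that $\varepsilon_{k+1}\le1$. Then $\Gamma_{k+1}\le128C_4R_k$. By admissibility, $Q_k\le R_k$ and $e^{-R_k/(4Q_k)}\le R_k^{-80}$. Therefore
\[
  \varepsilon_k\le R_k^{52}R_k^{-80}(128C_4R_k)^{27}=(128C_4)^{27}R_k^{-1}\le1 .
\]
By downward induction, $\varepsilon_0\le1$, which proves the lemma. The constant $K$ affects only the index at which the induction starts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Fix an integer $Q\ge1$ and $T\ge1$. There is an absolute constant $C_5$ such that $(m,\lceil C_5m^{1.01}\rceil)$ is admissible for every integer $m\ge1$. Let $k\ge0$ be the smallest integer for which
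\[
  2^{-k}T\le c_0R^{-1/2},\qquad\text{where } R=\big\lceil C_5(3^kQ)^{1.01}\big\rceil .
\]
Because $4>3^{1.261}$, such a $k$ exists, and its minimality gives $3^{0.251k}\le CQ^{1.01}T^2$. Thus
\begin{equation} \label{eq:k}
  3^k\le CQ^{4.03}T^{7.97}.
\end{equation}
By Lemma \ref{lem:close} and monotonicity in time, $\Lambda(3^kQ,2^{-k}T)\le2C_4R$. Applying Proposition \ref{prop:double} $k$ times,
\begin{align*}
  \log\Lambda(Q,T)&\le\sum_{l=0}^{k-1}3^l\log\big(C_2(3^lQ)^4\big)+3^k\log(2C_4R)\\
  &\le C3^k(1+k+\log Q).
\end{align*}
With \eqref{eq:k} and monotonicity in time, we conclude that
\begin{equation} \label{eq:Lambda-final}
  \Lambda(Q,T)\le\exp\big(CQ^5(1+T)^8\big)\qquad\text{for all }Q\ge1,\ T>0 .
\end{equation}
The theorem follows from the first bound in \eqref{eq:Lambda} with $Q=\lceil np/2\rceil$.
\end{proof}

We will also use a version of this estimate for polynomials. If $f=S_{i_1}\cdots S_{i_m}$, then $U_tf=S_{i_1}(t)\cdots S_{i_m}(t)$. Distribute four derivatives among these factors, and estimate a factor that receives $k$ of them in $L^{8/k}$. This gives $|D^4U_tf|_2\le m^4\Lambda(4,T)^4$ for $|t|\le T$. By \eqref{eq:N-Delta}, \eqref{eq:D-Delta}, and \eqref{eq:Lambda-final}, every polynomial $f$ therefore satisfies
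\begin{equation} \label{eq:poly}
  \|\N^{3/2}U_tf\|_2\le\|\Delta^2U_tf\|_2\le C_f\,e^{C(1+|t|)^8},
\end{equation}
where $C_f$ depends only on the degree and the coefficients of $f$.

\begin{proof}[Proof of Corollary \ref{cor:cone}]
Let $U_t'$ and $\Li'$ correspond to $(J',B')$. By Duhamel's formula,
\[
  S_i(t)-S_i'(t)=\int_0^tU'_{t-s}(\Li-\Li')U_sS_i\,ds .
\]
The operator $\Li-\Li'$ is the Liouville operator of $(J-J',B-B')$. Hence \eqref{eq:stable} follows from \eqref{eq:liouville} and \eqref{eq:poly}.

For the second part, constants may depend on $\alpha$ and $d$. Let $i=(x,a)$, $j=(y,b)$, and $\ell=|x-y|^{1/(d+2)}\ge1$. Let $B'=B$, and let $J'$ be obtained from $J$ by deleting the couplings of range greater than $\ell$. Then $\|(J-J',0)\|\le C\ell^{d/2-\alpha}$. The difference $w=S_i(t)-S_i'(t)$ satisfies $\|L_jw\|_2^2\le\|w\|_2\|L_j^2w\|_2$. By \eqref{eq:stable} and Theorem \ref{thm:bound},
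\begin{equation} \label{eq:trunc}
  \|L_jw\|_2\le e^{C(1+|t|)^8}\ell^{-(2\alpha-d)/4}.
\end{equation}
Differentiating the truncated equation of motion gives the pointwise bound
\[
  \Big|\frac d{dt}L_jS'_z(t)\Big|\le C\ell^d\max_{|z'-z|\le\ell}|L_jS'_{z'}(t)| .
\]
By Gr\"onwall's inequality applied to $\max_ze^{|z-y|/\ell}|L_jS_z'(t)|$, there is a constant $C'$ such that
\[
  |L_jS'_x(t)|\le\exp\big(C'\ell^d|t|-\ell^{d+1}\big).
\]
If $\ell\ge2C'|t|$, then the right-hand side is at most $e^{-\ell/2}$, and \eqref{eq:cone} follows from \eqref{eq:trunc}. If $\ell<2C'|t|$, then \eqref{eq:cone} follows from Theorem \ref{thm:bound} after enlarging $C$.
\end{proof}

\section{Existence of the flow -- Proof of Theorem \ref{thm:exist}} \label{S:exist}

Let $V$ be countable and let $W_n\uparrow V$ be finite sets. Write $\Li_n=\Li^{W_n}$ and $U^n_tf=f\circ\Phi_t^{W_n}$. For $f\in\Pol$, only finitely many of the functions $L_if$ are nonzero, and they are bounded. Hence
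\begin{equation} \label{eq:gen-conv}
  \Li_nf\to\Li f\quad\text{in }L^2(\mu).
\end{equation}
It follows that $\Li$ is skew-symmetric and satisfies \eqref{eq:liouville} on $\Pol$. Here $\N$ is defined as before, using finitely supported $\nu$. The space $\Pol$ is the linear span of the spaces $\Har_\nu$, so it is a core for $\N^{3/2}$. Therefore
\begin{equation} \label{eq:domain}
  \Dom(\N^{3/2})\subset\Dom(\overline\Li),\qquad\|\overline\Li g\|_2\le C_1\|\N^{3/2}g\|_2 .
\end{equation}

We first prove essential skew-adjointness. Fix $f\in\Pol$ and let $u_n(t)=U_t^nf$. Then $\|u_n(t)\|_2=\|f\|_2$, and $u_n$ is Lipschitz continuous in $t$ with constant $\|\Li_nf\|_2$, which is bounded in $n$. Along a subsequence, $u_n(t)$ converges weakly for every $t$ to a Lipschitz continuous function $u(t)$ with $\|u(t)\|_2\le\|f\|_2$. We apply \eqref{eq:poly} on a finite set that contains $W_n$ and the variables of $f$. By weak lower semicontinuity and \eqref{eq:domain}, $u(t)\in\Dom(\overline\Li)$, and $\|\overline\Li u(t)\|_2$ is locally bounded in $t$.

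For $g\in\Pol$ we have
\[
  \langle u_n(t),g\rangle=\langle f,g\rangle-\int_0^t\langle u_n(s),\Li_ng\rangle\,ds .
\]
Letting $n\to\infty$ and using \eqref{eq:gen-conv} and skew-symmetry,
\begin{equation} \label{eq:weak}
  \langle u(t),g\rangle=\langle f,g\rangle+\int_0^t\langle\overline\Li u(s),g\rangle\,ds .
\end{equation}
By density, \eqref{eq:weak} holds for all $g\in L^2(\mu)$. Suppose that $\Li^*g=\pm g$. Then \eqref{eq:weak} gives $\langle u(t),g\rangle=e^{\pm t}\langle f,g\rangle$. The left-hand side is bounded on $\R$, so $\langle f,g\rangle=0$. Since $f\in\Pol$ is arbitrary, $g=0$. Both deficiency spaces are trivial, and so $\overline\Li$ is skew-adjoint.

Let $U_t=e^{t\overline\Li}$. The Trotter--Kato theorem \cite[Theorem III.4.8]{en-2000} states that contraction semigroups converge strongly, uniformly on bounded time intervals, if their generators converge on a core of the limiting generator. By \eqref{eq:gen-conv}, applied in both directions of time, $U_t^n\to U_t$ in this sense along the full sequence.

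It remains to realize $U_t$ by a flow. Choose a jointly measurable version of $s\mapsto U_s\Li S_i$ and set
\begin{equation} \label{eq:X}
  X_i(t)=S_i+\int_0^tU_s\Li S_i\,ds .
\end{equation}
This process has continuous paths almost surely, and
\[
  \Big\|\sup_{|t|\le T}|U_t^nS_i-X_i(t)|\Big\|_2\le\int_{-T}^T\|U_s^n\Li_nS_i-U_s\Li S_i\|_2\,ds\to0 .
\]
In particular, almost surely $\Phi_t:=(X_i(t))_{i\in I}$ belongs to $\Omega$ for all $t$. On the exceptional null set we let $\Phi_t$ be the identity. This proves \eqref{eq:limit}. Since $X_i(t)=U_tS_i$ almost everywhere, the flow does not depend on the sequence $W_n$.

For $f\in\Pol$, \eqref{eq:limit} gives $f\circ\Phi_t=\lim_nU_t^nf=U_tf$ and $\int f\circ\Phi_t\,d\mu=\int f\,d\mu$. Polynomials are dense in $C(\Omega)$, so $\Phi_t$ preserves $\mu$. The identity $U_tf=f\circ\Phi_t$ then extends to all $f\in L^2(\mu)$. Taking $f=\Li S_x^a=(h_x\times S_x)^a$ shows that \eqref{eq:X} is the integral equation of Definition \ref{def:regular}. Thus $(\Phi_t)$ is a regular solution. \qed

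\section{Uniqueness of regular solutions -- Proof of Theorem \ref{thm:uniq}} \label{S:uniq}

Let $\sigma$ be a regular solution on a probability space with measure $\mathbb{P}$. Define
\[
  \Theta_s:L^2(\mu)\to L^2(\mathbb{P}),\qquad\Theta_sg=g(\sigma(s)).
\]
By Definition \ref{def:regular}, $\|\Theta_s\|\le K_T^{1/2}$ for $|s|\le T$. For $g\in\Pol$, the map $s\mapsto\Theta_sg$ is continuous by dominated convergence. By density, it is continuous for every $g\in L^2(\mu)$.

The coordinates of $\sigma$ are absolutely continuous. For $g\in\Pol$, the chain rule gives
\begin{equation} \label{eq:chain}
  \Theta_{s'}g-\Theta_sg=\int_s^{s'}\Theta_r\overline\Li g\,dr .
\end{equation}
Both sides are continuous in the graph norm of $\overline\Li$, so \eqref{eq:chain} holds for all $g\in\Dom(\overline\Li)$.

Fix $t\in\R$ and $i\in I$, and let $g(s)=U_{t-s}S_i$. By Theorem \ref{thm:exist}, $g(s)\in\Dom(\overline\Li)$ and $g'(s)=-\overline\Li g(s)$. We write
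\[
  \frac{\Theta_{s+\varepsilon}g(s+\varepsilon)-\Theta_sg(s)}{\varepsilon}
  =\Theta_{s+\varepsilon}\frac{g(s+\varepsilon)-g(s)}\varepsilon+\frac{\Theta_{s+\varepsilon}-\Theta_s}{\varepsilon}g(s).
\]
As $\varepsilon\to0$, the first term converges in $L^2(\mathbb{P})$ to $-\Theta_s\overline\Li g(s)$. By \eqref{eq:chain}, the second term converges to $\Theta_s\overline\Li g(s)$. Hence $s\mapsto\Theta_sg(s)$ is constant. Comparing $s=t$ with $s=0$ gives
\[
  S_i(\sigma(t))=S_i\big(\Phi_t(\sigma(0))\big)\quad\text{almost surely}.
\]
The set $I$ is countable and both sides are continuous in $t$. Therefore, almost surely, $\sigma(t)=\Phi_t(\sigma(0))$ for all $t\in\R$. \qed

\appendix

\section{Appendix: Sums of functions that are centered in one spin} \label{A:div}

\begin{proof}[Proof of Lemma \ref{lem:div}]
Let $A=(-\Delta)^{1/2}$ and $q=p/(p-1)$. For smooth $g$, let $g_0=g-\int g\,d\mu$. By \eqref{eq:riesz},
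\begin{equation} \label{eq:riesz2}
  \big\||\nabla A^{-1}g_0|\big\|_q\le12p\|g_0\|_q\le24p\|g\|_q .
\end{equation}
The operators $L_i$ are skew-symmetric and commute with $A$. For smooth $f$ and $(v_i)_{i\in I}$, it follows that
\begin{align*}
  \langle Af,g\rangle&=\sum_j\langle L_jf,L_jA^{-1}g_0\rangle,\\
  \Big\langle\sum_iL_iv_i,g\Big\rangle&=-\sum_i\langle Av_i,L_iA^{-1}g_0\rangle .
\end{align*}
Because $p\ge2$, Minkowski's inequality gives $\|(\sum_j|f_j|^2)^{1/2}\|_p\le(\sum_j\|f_j\|_p^2)^{1/2}$. By duality and \eqref{eq:riesz2},
\[
  \|Af\|_p\le24p\Big(\sum_j\|L_jf\|_p^2\Big)^{1/2},\qquad
  \Big\|\sum_iL_iv_i\Big\|_p\le24p\Big(\sum_i\|Av_i\|_p^2\Big)^{1/2}.
\]
Together these give
\begin{equation} \label{eq:meyer}
  \Big\|\sum_iL_iv_i\Big\|_p\le(24p)^2\Big(\sum_{i,j}\|L_jv_i\|_p^2\Big)^{1/2}.
\end{equation}

Let $\Delta_x=\sum_a(L_x^a)^2$ be the Laplacian in the variable $S_x$, and define
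\[
  G_x^a=L_x^a\Delta_x^{-1}(1-E_x).
\]
The Green function of the two-dimensional sphere has a logarithmic singularity, so $G_x^a$ is an integral operator in $S_x$ whose kernel is bounded by $C|S_x-S_x'|^{-1}$. By Schur's test, its norm on $L^p(\mu)$ is bounded by an absolute constant.

Take $v_{(x,a)}=G_x^ab_x$. Since $E_xb_x=0$, we have $\sum_aL_x^av_{(x,a)}=b_x$. Moreover,
\[
  L_y^cv_{(x,a)}=G_x^aL_y^cb_x\quad\text{for }y\ne x,\qquad L_x^cv_{(x,a)}=G_x^cL_x^ab_x .
\]
The second identity holds because $L_x^a$ commutes with $\Delta_x^{-1}(1-E_x)$. Hence
\[
  \sum_{i,j}\|L_jv_i\|_p^2\le C\sum_{x,j}\|L_jb_x\|_p^2,
\]
and \eqref{eq:div} follows from \eqref{eq:meyer}.
\end{proof}

\end{document}
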